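\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hk}{H_{n,m}^{\delta\geq k}}

\title{On trading unmatched vertices for random edges and perfect matchings in random hypergraphs with minimum degree $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $r\geq 3$ there is a constant $C$ such that, for $k\geq 3$ and constant $d\geq k+C$, w.h.p.\ the random $r$-uniform hypergraph with $n$ vertices, $dn/r$ edges and minimum degree at least $k$ has a matching that misses fewer than $r$ vertices. For $k=2$ the only further obstructions are odd cycles of vertices of degree two. This extends a theorem of Frieze and Pittel from graphs to hypergraphs. It follows that for large $k$ the $k$-core of the random hypergraph process has such a matching from the moment it appears. The proof rests on a differential inequality that exchanges permission to leave vertices unmatched for random edges. The same inequality determines, for every hypergraph $G$ and up to an additive $O(n)$, how many random edges must be added to $G$ to create a perfect matching.
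\end{abstract}

\section{Introduction}
We study perfect matchings in random hypergraphs that have only a linear number of edges. Fix $r\geq 3$. Let $\Hk$ be chosen uniformly from the simple $r$-uniform hypergraphs on $[n]$ with $m$ edges and minimum degree at least $k$. We call a matching \emph{near-perfect} if it misses fewer than $r$ vertices. When $r$ divides $n$, such a matching is perfect.

For $m=kn/r$ the hypergraph $\Hk$ is regular. Cooper, Frieze, Molloy and Reed \cite{CFMR} showed that in this case, with $r\mid n$, a perfect matching exists w.h.p.\footnote{An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.} provided $k(1-1/k)^{(r-1)(k-1)}>1$. Their second moment argument uses the equality of the degrees.

With no condition on the degrees the question is Shamir's problem. Johansson, Kahn and Vu \cite{JKV} found the order $n\log n$ of the threshold, and Kahn \cite{K1,K2} proved that a perfect matching appears when the last isolated vertex disappears. The logarithm is due to isolated vertices, so one expects $O(n)$ edges to suffice once small degrees are forbidden. Kahn \cite[Theorem 1.5]{K2} treats a random hypergraph conditioned on a lower bound for its degrees, but the bound must be of order $\log n$, and he points out that his argument does not allow $o(\log n)$. For a related model of bounded average degree, Devlin and Kahn \cite{DK} obtained perfect \emph{fractional} matchings. We know of no earlier result that gives a perfect matching in $\Hk$ with $m=O(n)$ outside the regular case.

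For graphs the picture is much clearer. Following Bollob\'as and Frieze \cite{BF}, Frieze and Pittel \cite{FP} proved that a sparse random graph of minimum degree two has a matching that misses one vertex of each isolated odd cycle and at most one more. Anastos \cite{A} proved that minimum degree $k+1$ gives a $k$-factor, parity permitting, and deduced the same for the $(k+1)$-core. These proofs rely on Tutte's theorem or on augmenting paths, and neither is available for $r\geq 3$.

A \emph{bare odd cycle} of a hypergraph is a cycle $v_1,e_1,v_2,\dots,v_\ell,e_\ell$ of odd length $\ell\geq 3$ in which every $v_i$ has degree two. Here the $v_i$ are distinct, the $e_i$ are distinct and $v_i,v_{i+1}\in e_i$, with indices modulo $\ell$. Every matching misses one of the $v_i$. Let $\kappa(H)$ be the number of bare odd cycles of $H$. Our main result is the following.

\begin{theorem}\label{thm:main}
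For every $r\geq 3$ there is a constant $C=C(r)$ with the following property. Let $2\leq k=O(1)$, $k+C\leq rm/n=O(1)$ and $H\sim\Hk$. Then w.h.p.\ a largest matching of $H$ has exactly $\lfloor (n-\kappa(H))/r\rfloor$ edges. In particular, if $k\geq 3$ then w.h.p.\ $H$ has a near-perfect matching. If $k\geq 4$, the probability of failure is at most $n^{-2}\log^{O(1)}n$.
\end{theorem}

Some lower bound on the density is necessary, and $C$ must grow exponentially with $r$ (Remark \ref{rem:lower}). We do not determine the best $C$, and we do not treat the almost regular range $k<rm/n<k+C$.

Since $C$ does not depend on $k$, the theorem applies to cores at their birth. Let $H_0,H_1,\dots$ be the random $r$-uniform hypergraph process on $[n]$. Let $H_m^{(k)}$ be the $k$-core of $H_m$, that is, its largest subhypergraph of minimum degree at least $k$. The core is nonempty by time $kn$.

\begin{theorem}\label{thm:cores}
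For every $r\geq 3$ there is $k_0=k_0(r)$ such that the following hold for all constants $k\geq 2$ and $L$.
\begin{itemize}
\item[(i)] If $k\geq k_0$, then w.h.p.\ every nonempty $H_m^{(k)}$ with $m\leq Ln$ has a near-perfect matching. In particular the first nonempty $k$-core has one.
\item[(ii)] If $k_0n\leq m\leq Ln$, then w.h.p.\ $H_m^{(k)}$ is empty or its largest matching has $\lfloor (n'-\kappa(H_m^{(k)}))/r\rfloor$ edges, where $n'$ is its order.
\end{itemize}
\end{theorem}

Our method also applies to random perturbations of an arbitrary hypergraph. Put $N=\binom{n-1}{r-1}$. Let $W_\lambda$ contain each $r$-set independently with probability $1-e^{-\lambda/N}$, so that a vertex is isolated with probability $e^{-\lambda}$. Let $A_s$ contain each vertex independently with probability $e^{-s}$. For a hypergraph $G$, let $\varphi_G(s)$ be the probability that some matching of $G$ covers every vertex of $A_s$.

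\begin{theorem}\label{thm:host}
For every $r\geq 3$ there is $C'=C'(r)$ such that, for $r\mid n$, for every $r$-uniform hypergraph $G$ on $[n]$ and every $\lambda\geq C'$,
$$\varphi_G(\lambda-C')-o(1)\leq \Pr(G\cup W_\lambda\text{ has a perfect matching})\leq \varphi_G(\lambda+1)+o(1).$$
The error terms are uniform in $G$ and $\lambda$.
\end{theorem}

So, up to $O(n)$ random edges, the only requirement on $G$ is that it can cover the vertices which the random edges leave isolated. For empty $G$ this gives a short proof that $\lambda-\log n\to\infty$ suffices in Shamir's problem, which was known through \cite{K2}. For $G$ of minimum degree $\Omega(n^{r-1})$, a greedy argument gives $\varphi_G(s)\to 1$ for some constant $s$. We thus recover the perfect matching results of Krivelevich, Kwan and Sudakov \cite{KKS} and of Chang, Han, Kohayakawa, Morris and Mota \cite{CHKMM}.

We use neither the second moment method nor entropy. We place random \emph{tokens} on the vertices and allow a vertex with a token to stay unmatched. With many tokens it only remains to cover a small set of vertices. We then lower the density of tokens to zero while raising the density of edges. The point is that $r$ random tokens, used together, act as one random edge. If we can arrange that a constant fraction of the tokens is used, then losing a token costs no more than a bounded number of random edges repays.

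The comparison of two partial derivatives follows the scheme of Aizenman and Grimmett \cite{AG}. To show that many tokens can be used we combine a planting count, in the spirit of \cite{ALWZ,FKNP}, with a scanning argument like that of Kleitman and Winston \cite{KW}. To expose fresh random edges in $\Hk$ we adapt the reservation procedure of Anastos \cite[Section 6]{A}. As in \cite{KS,A}, the vertices with few available edges are matched first.

Section \ref{sec:model} describes the model in which we work. Section \ref{sec:tokens} introduces the tokens, Section \ref{sec:prelim} lists some standard tools, and Section \ref{sec:analysis} proves the differential inequality. In Section \ref{sec:reserve} we set aside random edges of $\Hk$. In Section \ref{sec:matching} we cover the remaining vertices and prove the three theorems. Two counting arguments are deferred to the Appendix.

\section{The Sequence Model}\label{sec:model}
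Write $d=rm/n$ and assume $k+1\leq d\leq L$, where $k\geq 2$ and $L$ are constants. Implicit constants may depend on $r,k,L$, and $n$ is always large. We say that an event holds \emph{with overwhelming probability} (w.o.p.) if it has probability $1-o(n^{-9})$.

Let $\cS$ be the set of sequences in $[n]^{rm}$ in which every vertex appears at least $k$ times, and choose ${\bf x}\in\cS$ uniformly. Cutting ${\bf x}$ into $m$ consecutive blocks of length $r$ gives the edges of a multi-hypergraph $H_{\bf x}$. The appearances of $v$ are the \emph{points} of $v$, and their number is its degree $d_v$. An edge is \emph{proper} if its $r$ entries are distinct. We call $H_{\bf x}$ \emph{simple} if its edges are proper and have distinct vertex sets. Every simple hypergraph arises from $m!(r!)^m$ sequences. Hence $H_{\bf x}$, conditioned on being simple, is distributed as $\Hk$.

Let $D$ be a Poisson($z$) variable conditioned on being at least $k$, with $z$ chosen so that $\E D=d$. There are $(rm)!/\prod_v d_v!$ sequences with degrees $(d_v)$. So the degrees are distributed as $n$ independent copies of $D$ conditioned on having sum $rm$. Given the degrees, the edges form a uniformly random partition of the points into $r$-sets.

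\subsection{Properties of $\Hk$}
\begin{lemma}\label{lem:poisson}
We have $\E D^2\leq d^2+d$, and $\Pr(D<k+j)\leq j/(d-k)$ for every integer $j\geq 1$.
\end{lemma}
\begin{proof}
Let $T_i=\Pr(\mathrm{Po}(z)\geq i)$. The ratio $T_i/\Pr(\mathrm{Po}(z)=i)=\sum_{a\geq 0}z^a\, i!/(i+a)!$ decreases with $i$, so the sequence $(T_i)$ is log-concave. Therefore
$$\E D(D-1)=z^2T_{k-2}/T_k\leq (zT_{k-1}/T_k)^2=d^2 .$$
Log-concavity also gives $\Pr(D\geq k+ij)\leq \Pr(D\geq k+j)^i$. Hence
$$d-k\leq j\sum_{i\geq 0}\Pr(D\geq k+ij)\leq j/\Pr(D<k+j).\qedhere$$
\end{proof}

\begin{lemma}\label{lem:degrees}
Fix $j\geq 1$. W.o.p.\ $\max_v d_v\leq\log n$, $\sum_v d_v^2\leq 2d^2n$, and at most $2jn/(d-k)$ vertices have degree less than $k+j$. Moreover, $\Pr(H_{\bf x}\text{ is simple})=\Omega(1)$.
\end{lemma}
\begin{proof}
The parameter $z$ lies in a compact subset of $(0,\infty)$. By the local limit theorem, $n$ independent copies of $D$ have sum $rm$ with probability $\Omega(n^{-1/2})$. So it suffices to show that the three properties fail with probability $n^{-\omega(1)}$ for independent copies. For the first, $\Pr(D>\log n)=n^{-\omega(1)}$. The other two follow from Lemma \ref{lem:poisson} and Theorem \ref{thm:McD}, after truncating the degrees at $\log n$.

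Blinovsky and Greenhill \cite{BG} proved that, for fixed $r\geq 3$ and degrees with $\max_v d_v^3=o(m)$, a uniform partition of the points gives a simple hypergraph with probability
$$\exp\Big(-\frac{r-1}{2rm}\sum_v d_v(d_v-1)+o(1)\Big).$$
This is $\Omega(1)$ for the degree sequences above.
\end{proof}

\begin{remark}\label{rem:lower}\rm
Let $r\mid n$. Given the degrees, the expected number of perfect matchings is $\binom{m}{n/r}\binom{rm}{n}^{-1}\prod_v d_v$. We have $\prod_v d_v\leq d^n$ and $d^d/(d-1)^{d-1}\geq 2d$. By Stirling's formula the expectation is therefore at most $n^{O(1)}(d/2^{r-1})^{n/r}$. So for fixed $k+1\leq d<2^{r-1}$, w.h.p.\ $\Hk$ has no perfect matching.
\end{remark}

\section{The Token Process}\label{sec:tokens}
In this section and in Section \ref{sec:analysis}, $V$ is any set of $n$ vertices, and $W_\lambda$ and $A_s$ are defined on $V$. We regard $W_\lambda$ as containing $\mathrm{Po}(\lambda/N)$ copies of each $r$-set, independently. Equivalently, it consists of $\mathrm{Po}(\lambda n/r)$ independent uniform $r$-sets. All three theorems will be derived from the following one.

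\begin{theorem}\label{thm:trade}
For every $s_1>0$ there is $\lambda_1=\lambda_1(r,s_1)\geq r$ with the following property. Let $\cX$ be a family of subsets of $V$ such that $|X|\leq n/2$ and $r\mid n-|X|$ for all $X\in\cX$. Then
$$\Pr(\exists X\in\cX: W_{\lambda_1}[V\setminus X]\text{ has a perfect matching})\geq \Pr(\exists X\in\cX: A_{s_1}\subseteq X)-o(n^{-9}).$$
The error term does not depend on $\cX$.
\end{theorem}

\subsection{Tokens}
Fix $\cX$. For a hypergraph $W$ on $V$, let $\cU(W)$ be the family of sets $U\subseteq V$ for which $V\setminus U$ is the disjoint union of a member of $\cX$ and some edges of $W$. Every $U\in\cU(W)$ has size divisible by $r$.

Independently of $W_\lambda$, put $\mathrm{Po}(s)$ tokens on each vertex, independently. Let $T$ be the set of vertices with at least one token, so that $V\setminus T$ is distributed as $A_s$. The configuration of edges and tokens is \emph{solved} if $U\subseteq T$ for some $U\in\cU(W_\lambda)$. Adding edges or tokens preserves this property. Let $P(s,\lambda)$ be its probability. The two probabilities in Theorem \ref{thm:trade} are $P(0,\lambda_1)$ and $P(s_1,0)$.

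\subsection{The differential inequality}
Put $s_0=n^{-1+1/r}$. The next lemma is proved in Section \ref{sec:analysis}.

\begin{lemma}\label{lem:diff}
There are constants $\lambda_0=\lambda_0(r)$ and $K_0=K_0(r,s_1)$ such that, uniformly in $\cX$, $\lambda\geq\lambda_0$ and $0<s\leq s_1$,
$$\frac{\partial P}{\partial s}\leq K(s)\frac{\partial P}{\partial\lambda}+o(n^{-9}),\qquad\text{where}\quad K(s)=\begin{cases}r(sn)^{r-1}&\text{if }s<s_0,\\ K_0&\text{if }s\geq s_0.\end{cases}$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:trade}]
Let $\lambda(s)=\lambda_0+\int_s^{s_1}K(u)\,du$. By Lemma \ref{lem:diff}, the derivative of $P(s,\lambda(s))$ is at most $o(n^{-9})$. Hence
$$P(s_1,0)\leq P(s_1,\lambda_0)\leq P(0,\lambda(0))+o(n^{-9}).$$
Since $\int_0^{s_0}K(u)\,du=(s_0n)^r/n=1$, we have $\lambda(0)\leq\lambda_0+K_0s_1+1$. Take $\lambda_1=\lambda_0+K_0s_1+r$.
\end{proof}

\section{Notation and Preliminaries}\label{sec:prelim}
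If $Z\sim\mathrm{Po}(\mu)$ and $f$ is bounded, then
\begin{equation}\label{eq:poisson}
\frac{d}{d\mu}\E f(Z)=\E[f(Z+1)-f(Z)]\qquad\text{and}\qquad \mu\,\E f(Z)=\E[Zf(Z-1)].
\end{equation}
Consider an increasing property of configurations of edges and tokens, and a configuration that does not have it. A vertex $v$ is \emph{pivotal} if adding a token at $v$ creates the property. An $r$-set $e$ is \emph{pivotal} if adding $e$ as an edge creates it. If $P(s,\lambda)$ is the probability of the property, the first identity in \eqref{eq:poisson} gives Russo's formula
\begin{equation}\label{eq:russo}
\frac{\partial P}{\partial s}=\sum_v\Pr(v\text{ is pivotal}),\qquad \frac{\partial P}{\partial\lambda}=\frac1N\sum_e\Pr(e\text{ is pivotal}).
\end{equation}

\subsection{Concentration inequalities}
For the following two bounds see \cite[Chapter 2]{JLR}.

\begin{theorem}[Chernoff]\label{thm:chernoff}
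If $Z$ is binomial or Poisson with mean $\mu$ and $t>0$, then each of $\Pr(Z\geq\mu+t)$ and $\Pr(Z\leq\mu-t)$ is at most $\exp(-t^2/(2\mu+2t/3))$.
\end{theorem}

\begin{theorem}[McDiarmid]\label{thm:McD}
If $Z$ is a function of $q$ independent variables, and changing one of them changes $Z$ by at most $c$, then $\Pr(|Z-\E Z|\geq t)\leq 2\exp(-t^2/(2qc^2))$.
\end{theorem}

\section{Analysis of the Token Process}\label{sec:analysis}
We first show that a large matching of $W_\lambda$ can be rearranged in many ways. We deduce that a solution can be made to use a constant fraction of the tokens. Lemma \ref{lem:diff} then follows by double counting.

\subsection{Flexibility}
Let $\lambda_*=2(4e^5)^r$ and $\gamma=1/(4\lambda_*)$. Call a hypergraph $W$ on $V$ \emph{flexible} if the following holds. Whenever $|Y|\geq n/4$ and $W[Y]$ has a perfect matching, there are at least $\gamma\binom nr$ $r$-sets $e\subseteq Y$ such that $W[Y\setminus e]$ has a perfect matching. These sets $e$ need not be edges of $W$.

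\begin{lemma}\label{lem:flex}
There is $\lambda_0=\lambda_0(r)$ such that, for $\lambda\geq\lambda_0$, $W_\lambda$ is flexible with probability at least $1-e^{-n}$.
\end{lemma}
\begin{proof}
In this proof we ignore multiplicities and write $p=1-e^{-\lambda/N}$. Fix a set $Y$ of size $y\geq n/4$ and a partition $M$ of $Y$ into $r$-sets. Let $u(\lambda)$ be the probability that $M$ is the only perfect matching of $M\cup W_\lambda[Y]$.

The number of partitions of $Y$ into $r$-sets is
$$\Phi=\frac{y!}{(y/r)!\,(r!)^{y/r}}\geq\Big(\frac{y^{r-1}}{e^r(r-1)!}\Big)^{y/r}\geq\Big(\frac{N}{(4e)^r}\Big)^{y/r}.$$
By symmetry, each of them is the unique perfect matching of $W_\lambda[Y]$ with probability $p^{y/r}u(\lambda)$. These events are disjoint, so $u(\lambda)\leq 1/(\Phi p^{y/r})$. At $\lambda=\lambda_*$ we have $p\geq\lambda_*/(2N)$, and hence $u(\lambda_*)\leq e^{-4y}\leq e^{-n}$. For $\lambda\geq\lambda_*$ the hypergraph $W_\lambda$ contains $\lfloor\lambda/\lambda_*\rfloor$ independent copies of $W_{\lambda_*}$. Therefore
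\begin{equation}\label{eq:unique}
u(\lambda)\leq e^{-\lambda n/(2\lambda_*)}=e^{-2\gamma\lambda n}.
\end{equation}

For a set $F$ of $r$-subsets of $Y$, let $R(F)$ be the set of $r$-sets $e\subseteq Y$ such that $(M\cup F)[Y\setminus e]$ has a perfect matching. The set $R(F)$ increases with $F$. Scan the $r$-subsets of $Y$ in a fixed order, starting with $F=\emptyset$. If the current set $e$ lies in $R(F)$, skip it. Otherwise add $e$ to $F$ if and only if $e\in W_\lambda$. Let $F^*$ be the result. An edge outside $R(F)$ creates no new perfect matching, so $M$ is the only perfect matching of $M\cup F^*$.

A possible value $F$ of $F^*$ determines the whole scan, and every skipped set lies in $R(F)$. Thus
$$\Pr(F^*=F)\leq p^{|F|}(1-p)^{\binom yr-|F|-|R(F)|}=e^{\lambda|R(F)|/N}\Pr(W_\lambda[Y]=F).$$
We also have $R(F^*)\subseteq R(W_\lambda[Y])$. Summing over the possible values $F$ with $|R(F)|<\gamma\binom nr$ and using \eqref{eq:unique}, we get
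\begin{equation}\label{eq:smallR}
\Pr\Big(|R(W_\lambda[Y])|<\gamma\tbinom nr\Big)\leq e^{\gamma\lambda n/r}u(\lambda)\leq e^{-\gamma\lambda n}.
\end{equation}

Conditioned on $M\subseteq W_\lambda$, the hypergraph $W_\lambda$ is distributed as $M\cup W_\lambda$. So \eqref{eq:smallR} and a union bound over $M$ show that $W_\lambda$ fails to be flexible with probability at most
$$e^{-\gamma\lambda n}\sum_{j\leq n/r}\frac{(\lambda n/r)^j}{j!}\leq e^{-\gamma\lambda n}(e\lambda)^{n/r}.$$
This is at most $e^{-n}$ when $\lambda$ is large in terms of $r$.
\end{proof}

\subsection{Using many tokens}
Choose $\beta=\beta(r,s_1)\in(0,1)$ such that $\beta s_1\leq 1/4$ and $\beta\log(e/\beta)\leq\gamma/(8r)$.

\begin{lemma}\label{lem:many}
Let $W$ be flexible and $s_0\leq s\leq s_1$. With probability at least $1-2n e^{-\gamma sn/(4r)}$ over the tokens, the following holds. If $v\in U\in\cU(W)$, $U\setminus\{v\}\subseteq T$ and $|U|\leq\beta sn$, then there is an $r$-set $e\subseteq T\setminus U$ with $U\cup e\in\cU(W)$.
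\end{lemma}
\begin{proof}
Fix $v\in U\in\cU(W)$ with $|U|\leq\beta sn\leq n/4$. Write $V\setminus U$ as the disjoint union of some $X\in\cX$ and a set $Y$ that is perfectly matched by $W$. Then $|Y|\geq n/4$. By flexibility, at least $\gamma\binom nr$ $r$-sets $e\subseteq V\setminus U$ satisfy $U\cup e\in\cU(W)$. Call them \emph{good}.

The number $Z$ of tokens on $V\setminus U$ is Poisson with mean at least $3sn/4$, and their positions are independent and uniform. Split them into $\lfloor Z/r\rfloor$ groups of $r$. Each group occupies a good set with probability at least $\gamma/2$. So $T$ contains no good set with probability at most
$$\E(1-\gamma/2)^{\lfloor Z/r\rfloor}\leq 2\,\E\big(1-\gamma/(2r)\big)^Z\leq 2e^{-3\gamma sn/(8r)}.$$
The event $U\setminus\{v\}\subseteq T$ is independent of this one and has probability at most $s^{|U|-1}$. Summing the last bound over $v$ and $U$ gives at most
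$$n\sum_{j\leq\beta sn}\frac{(sn)^j}{j!}\leq n(e/\beta)^{\beta sn}\leq ne^{\gamma sn/(8r)}.$$
The lemma follows by multiplying the two estimates.
\end{proof}

\subsection{Proof of Lemma \ref{lem:diff}}
For $s<s_0$, let $h=r-1$ and let $\mathcal G$ be the certain event. For $s\geq s_0$, let $h=\lceil\beta sn/2\rceil$ and let $\mathcal G$ be the event that $W_\lambda$ is flexible and the conclusion of Lemma \ref{lem:many} holds. In the second case $sn\geq n^{1/r}$. So in both cases $\Pr(\mathcal G^c)=o(n^{-10})$.

Suppose that $\mathcal G$ occurs and $v$ is pivotal. Then some $U\in\cU(W_\lambda)$ satisfies $v\in U$ and $U\setminus\{v\}\subseteq T$. Take a largest such $U$. We have $|U\setminus\{v\}|\geq h$. For $s<s_0$ this holds because $r$ divides $|U|$, and for $s\geq s_0$ it holds because $|U|>\beta sn$.

Let $S$ be any $(r-1)$-subset of $U\setminus\{v\}$, and remove one token from each vertex of $S$. The configuration remains unsolved. If we now add the edge $e=S\cup\{v\}$, then it is solved by $U\setminus e$. So $e$ is pivotal in the reduced configuration.

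Apply the second identity in \eqref{eq:poisson} at each vertex of a fixed $(r-1)$-set $S\not\ni v$. It shows that $s^{r-1}\Pr(S\cup\{v\}\text{ is pivotal})$ is the expected number of ways to remove one token from each vertex of $S$ so that $S\cup\{v\}$ is pivotal afterwards. Summing over $S$, we obtain
$$\binom{h}{r-1}\Pr(\mathcal G\text{ occurs and }v\text{ is pivotal})\leq s^{r-1}\sum_{e\ni v}\Pr(e\text{ is pivotal}).$$
Now sum over $v$ and use \eqref{eq:russo}:
$$\frac{\partial P}{\partial s}\leq\frac{rs^{r-1}N}{\binom{h}{r-1}}\cdot\frac{\partial P}{\partial\lambda}+o(n^{-9}).$$
For $s<s_0$ the coefficient is at most $r(sn)^{r-1}$. For $s\geq s_0$ it is at most $K_0=r(2r/\beta)^{r-1}$. \qed

\section{Setting Aside Random Edges}\label{sec:reserve}
We return to $H_{\bf x}$, with $V=[n]$. We fix constants, all depending only on $r$, in the following order:
$$\eps=(400r^2)^{-2},\quad s_1=\log(4/\eps),\quad \mu=4\lambda_1(r,s_1),\quad j=\lceil 8\mu/\eps\rceil,\quad C=\lceil 8j/\eps\rceil .$$
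Assume $k+C\leq d\leq L$. Colour each edge \emph{red} with probability $\theta=\mu/d$ and \emph{blue} otherwise, independently. Points take the colour of their edge. For a colour $c$, let $d_v^c$ be the number of points of $v$ of colour $c$, and let $D_c=\sum_v d_v^c$.

Let $V_0$ be the set of vertices with at most $k$ blue points, and let $V'=V\setminus V_0$. Let $G$ consist of the blue edges and all edges that meet $V_0$. The other edges are \emph{reserved}. Let $\cF$ record the colours of the $m$ blocks, together with the positions and entries of the edges of $G$.

\begin{lemma}\label{lem:reserve}
Given $\cF$, the reserved edges are independent uniform elements of $(V')^r$. In addition, w.o.p.
\begin{itemize}
\item[(i)] $|V_0|\leq\eps n/2$,
\item[(ii)] at least $\mu n/(2r)$ edges are reserved,
\item[(iii)] for both colours $c$ we have $D_c\geq n$ and $n\sum_v(d_v^c)^2\leq 8D_c^2$.
\end{itemize}
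\end{lemma}
\begin{proof}
Every vertex of $V'$ has more than $k$ blue points. So replacing the reserved edges by arbitrary elements of $(V')^r$ keeps ${\bf x}$ in $\cS$ and does not change $\cF$. This proves the first statement.

Fix ${\bf x}$ with the properties in Lemma \ref{lem:degrees}, and write $\rho_v=d_v^{\rm red}$. We have $\E\sum_v\rho_v=\mu n$ and
$$\E\sum_v\rho_v^2\leq\theta^2\sum_vd_v^2+r\theta\sum_vd_v\leq 3\mu^2n.$$
Recolouring one edge changes either sum by at most $2r\log n$. By Theorem \ref{thm:McD}, w.o.p.
$$0.9\mu n\leq\sum_v\rho_v\leq 1.1\mu n\qquad\text{and}\qquad\sum_v\rho_v^2\leq 4\mu^2n .$$
This gives (iii) for red. For blue it follows from $D_{\rm blue}\geq dn/2$ and $\sum_vd_v^2\leq 2d^2n$.

A vertex of $V_0$ has $d_v<k+j$ or $\rho_v\geq j$. So $|V_0|\leq 2jn/C+1.1\mu n/j\leq\eps n/2$, which is (i). By the Cauchy--Schwarz inequality, the number of red edges meeting $V_0$ is at most $\sum_{v\in V_0}\rho_v\leq\sqrt{2\eps}\,\mu n\leq\mu n/(4r)$. There are at least $0.9\mu n/r$ red edges, and (ii) follows.
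\end{proof}

\section{Finding a Largest Matching of $\Hk$}\label{sec:matching}
Let $A'$ contain each vertex of $V'$ independently with probability $e^{-s_1}=\eps/4$, and put $A=V_0\cup A'$. W.o.p.\ $|A|\leq\eps n$. In view of Theorem \ref{thm:trade}, our task is to cover $A$ by a matching of $G$.

Each $v\in A\cap V_0$ \emph{designates} $\min\{4,d_v\}$ of its points. Each $v\in A'$ designates $\min\{4,d_v^{\rm blue}\}$ of its blue points. The choice is made without looking at how the points are grouped into edges. Every vertex of $A$ designates at least $\min\{4,k\}$ points, and a vertex that designates only two has degree two in $H_{\bf x}$.

An edge is \emph{designated} if it contains a designated point. Designated edges belong to $G$. Let $\Gamma$ be the bipartite multigraph whose \emph{nodes} are the vertices and the designated edges. It has one \emph{link} for each point of a designated edge, joining that edge to the vertex of the point. A component of $\Gamma$ has $t$ \emph{independent cycles} if its number of links exceeds its number of nodes by $t-1$.

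\begin{lemma}\label{lem:cycles}
For $t\in\{2,3\}$, the probability that some component of $\Gamma$ has at least $t$ independent cycles is at most $n^{1-t}\log^{O(1)}n$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:cycles}.
\end{proof}

A vertex of degree two in $G$ or in $H_{\bf x}$ lies in $V_0$, and all edges at $V_0$ belong to $G$. So $G$ and $H_{\bf x}$ have the same bare odd cycles. We write $\kappa$ for their number, which is determined by $\cF$.

\begin{lemma}\label{lem:cover}
Suppose that all edges of $G$ are proper.
\begin{itemize}
\item[(i)] If every component of $\Gamma$ has at most one cycle, then the bare odd cycles are vertex disjoint, and some matching of $G$ covers all but at most $\kappa$ vertices of $A$.
\item[(ii)] If $k\geq 4$ and every component of $\Gamma$ has at most two independent cycles, then some matching of $G$ covers $A$.
\end{itemize}
\end{lemma}
\begin{proof}
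Consider a rooted subtree of $\Gamma$ in which every vertex of $A$ has a child. Work away from the root. On reaching a vertex of $A$ that is not yet covered, choose one of its child edges. The chosen edges are disjoint and cover all vertices of $A$ in the tree. We call this the \emph{tree rule}.

For (ii), delete at most two edge nodes from each component to obtain a forest. Every vertex of $A$ still has two neighbours, so the tree rule applies.

For (i), the tree rule handles the acyclic components. Consider a component with a unique cycle $v_1,e_1,\dots,v_\ell,e_\ell$. The rest of it consists of trees that hang from the cycle, and every vertex of $A$ off the cycle has a child. If $\ell$ is even, choose $e_1,e_3,\dots,e_{\ell-1}$. If $\ell$ is odd, choose $e_2,e_4,\dots,e_{\ell-1}$, which cover every $v_i$ except $v_1$. Here we number the cycle so that, if possible, $v_1$ is outside $A$ or has a third neighbour in $\Gamma$. Then continue with the tree rule in the hanging trees.

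This covers all vertices of $A$ in the component unless $\ell$ is odd and every $v_i$ is a vertex of $A$ with exactly two neighbours. In that case the cycle is a bare odd cycle, and only $v_1$ is missed. Finally, every bare odd cycle is a cycle of $\Gamma$. So distinct bare odd cycles lie in distinct components.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main}, \ref{thm:cores} and \ref{thm:host}}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t=3$ if $k\geq 4$, and $t=2$ otherwise. Condition on a value of $\cF$ for which (i) and (ii) of Lemma \ref{lem:reserve} hold and all edges of $G$ are proper. Let $n'=|V'|$. Let $\cX$ be the family of sets $X\subseteq V'$ such that $|X|\leq n'/2$, $r\mid n'-|X|$, and $G[V_0\cup X]$ has a matching that misses at most $\kappa+r-1$ of its vertices.

There are at least $2\lambda_1n/r$ reserved edges. Each is proper with probability $1-O(1/n)$, and is then a uniform $r$-subset of $V'$. By Theorem \ref{thm:chernoff}, we can couple them with a copy of $W_{\lambda_1}$ on $V'$ so that w.o.p.\ they contain it. If $W_{\lambda_1}[V'\setminus X]$ has a perfect matching for some $X\in\cX$, then $H_{\bf x}$ has a matching that misses at most $\kappa+r-1$ vertices. Such a matching has at least $\lfloor(n-\kappa)/r\rfloor$ edges. Let $\mathcal B$ be the event that $H_{\bf x}$ has no matching of this size. Theorem \ref{thm:trade}, applied on $V'$, gives
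\begin{equation}\label{eq:fail}
\Pr(\mathcal B\mid\cF)\leq\Pr(A'\text{ lies in no member of }\cX\mid\cF)+o(n^{-9}).
\end{equation}

Suppose that $|A|\leq\eps n$ and that no component of $\Gamma$ has $t$ or more independent cycles. Let $M$ be the matching given by Lemma \ref{lem:cover}. We may assume that each of its edges meets $A$. Add fewer than $r$ vertices of $V'$ to $(V(M)\cup A)\cap V'$ so that its complement in $V'$ has size divisible by $r$. The resulting set has at most $r\eps n+r\leq n'/2$ elements. It belongs to $\cX$ and contains $A'$.

Averaging \eqref{eq:fail} over $\cF$ and using Lemmas \ref{lem:reserve} and \ref{lem:cycles}, we get
$$\Pr(\mathcal B\text{ occurs and }H_{\bf x}\text{ is simple})\leq n^{1-t}\log^{O(1)}n .$$
By Lemma \ref{lem:degrees}, conditioning on simplicity changes this bound by a constant factor. For $k\geq 3$ we have $\kappa=0$ and we are done. For $k=2$, Lemmas \ref{lem:cycles} and \ref{lem:cover} show that w.h.p.\ the bare odd cycles are vertex disjoint. Every matching then misses at least $\kappa$ vertices.
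\end{proof}

For the cores we need one more lemma. In it, $C$ is the constant of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:coredensity}
There is $k_0=k_0(r)\geq 4$ such that for all $k\geq 2$ and $L$ there is $\sigma>0$ for which w.h.p.\ the following holds. For every $m\leq Ln$ with $\max\{k,m/n\}\geq k_0$, the core $H_m^{(k)}$ is empty, or it has at least $\sigma n$ vertices and average degree at least $k+C$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:core}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cores}]
Condition on the vertex set of $H_m^{(k)}$, of size $n'$, and on its number $m'$ of edges. Replace the core by any other hypergraph of minimum degree at least $k$ with the same vertex set and $m'$ edges. The new hypergraph is the core of the result. So $H_m^{(k)}$ is distributed as $H_{n',m'}^{\delta\geq k}$.

If $n'\geq\sigma n$ and $rm'/n'\geq k+C$, then Theorem \ref{thm:main} applies, because $rm'/n'\leq rL/\sigma$. Together with Lemma \ref{lem:coredensity}, this gives (ii). For $k\geq k_0\geq 4$ the failure probability is $n^{-2}\log^{O(1)}n$, uniformly in these $n'$ and $m'$. A union bound over $m\leq Ln$ gives (i).
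\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:host}]
The function $\varphi_G$ is increasing and $\varphi_G(2\log n)\geq 1-1/n$. For the lower bound we now put $s_1=\log(8r^2)$ and $C'=\lambda_1(r,s_1)$. It suffices to show that, for $0\leq s\leq 2\log n$, the hypergraph $G\cup W_{s+C'}$ has a perfect matching with probability at least $\varphi_G(s)-o(1)$.

Let $Q(u,\lambda)$ be the probability that $G\cup W_\lambda$ has a matching covering the set $A_u$ of vertices without a token, when the tokens have density $u$. Thus $Q(u,0)=\varphi_G(u)$. Put $a(u)=2e^{-u}+n^{-1/2}$. By Theorem \ref{thm:chernoff}, $|A_u|\leq a(u)n$ with probability at least $1-e^{-\sqrt n/3}$.

Suppose that $u\geq s_1$, $|A_u|\leq a(u)n$, and $v$ is pivotal for this covering property. Then $v\in A_u$, and some matching $M$ covers $A_u\setminus\{v\}$ but not $v$. We may assume that each edge of $M$ meets $A_u$, so that $|V(M)\cup A_u|\leq r|A_u|$. Every $r$-set that meets $V(M)\cup A_u$ exactly in $v$ is pivotal. There are at least $(1-r^2a(u))N$ such sets, and different vertices $v$ give different sets. Since $r^2a(u)\leq 1/2$, formula \eqref{eq:russo} yields
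$$\frac{\partial Q}{\partial u}\leq\big(1+2r^2a(u)\big)\frac{\partial Q}{\partial\lambda}+o(n^{-9}).$$
If $s\geq s_1$, then $\int_{s_1}^s(1+2r^2a(u))\,du\leq s-s_1+1/2+o(1)\leq s$. Integrating as in the proof of Theorem \ref{thm:trade} gives
$$Q(s_1,s)\geq\varphi_G(s)-o(1).$$
For $s<s_1$ this inequality holds by monotonicity.

Now condition on $W_s$, and let $\cX$ consist of the vertex sets of size at most $n/2$ of the matchings of $G\cup W_s$. W.h.p.\ $|A_{s_1}|\leq n/(2r)$. In that case, if $A_{s_1}$ can be covered by a matching then it lies in a member of $\cX$. Apply Theorem \ref{thm:trade} with an independent copy of $W_{C'}$ and average over $W_s$. This proves the lower bound.

For the upper bound we may assume $\lambda\leq 2\log n$. Take an infinite sequence of independent uniform vertices. Read it from the start, and output an edge each time $r$ distinct vertices have been read since the previous edge. The first $\mathrm{Po}(\lambda n/r)$ edges form $W_\lambda$. The expected number of terms wasted on repetitions is $O(\lambda)$, so w.h.p.\ these edges use at most $(\lambda+1/2)n$ terms. Put tokens on the first $\mathrm{Po}((\lambda+1)n)$ terms of the same sequence. Then w.h.p.\ every vertex of $A_{\lambda+1}$ is isolated in $W_\lambda$. A perfect matching of $G\cup W_\lambda$ must cover these vertices by edges of $G$.
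\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:cycles}}\label{app:cycles}
Condition on the coloured points of every vertex, on $A$, and on the designated points. We may assume that $\max_vd_v\leq\log n$, that $|A|\leq\eps n$, and that Lemma \ref{lem:reserve}(iii) holds. The red points and the blue points are partitioned into $r$-sets uniformly and independently.

Take $O(\log n)$ disjoint sets of points, each of a single colour, and expose their edges one at a time. This shows that the probability that each set lies inside an edge, with these edges distinct, is at most the product of the weights of the sets. Here a set of $i$ points of colour $c$ has \emph{weight} $(r/D_c)^{i-1}$.

For a vertex $u$, put $y_u=\sum_c nd_u^c/D_c$, and let $a_u$ be the indicator of $u\in A$. With $\|f\|^2=\frac1n\sum_uf_u^2$, we have $\|y\|\leq 2\sqrt8<6$ and $\|a\|\leq\sqrt\eps$. Also $y_u=O(\log n)$.

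Consider a designated edge through a point of $u$ and a point of $w$. Either one of these two points is designated, or the edge contains a third point that is. The total weight of the corresponding pairs and triples of points is at most
$$B(u,w)=\frac{4r^2}{n}\big(a_uy_w+y_ua_w+\eps y_uy_w\big).$$
The matrix $B$ has operator norm at most $4r^2(12\sqrt\eps+36\eps)\leq 1/2$, and its entries are $O(n^{-1}\log^2n)$. It follows that for $\ell\geq 1$
\begin{equation}\label{eq:kernel}
\sum_{u,w}B^\ell(u,w)\leq n2^{-\ell}\qquad\text{and}\qquad B^\ell(u,w)=O\big(2^{-\ell}n^{-1}\log^4n\big).
\end{equation}
By the first bound, with probability at least $1-n^{-3}$ no path of $\Gamma$ between two vertices passes through $\lceil 4\log_2n\rceil$ edge nodes. So we need only count subgraphs whose paths have length $O(\log n)$.

A component with at least $t$ independent cycles contains a connected subgraph of minimum degree at least two with exactly $t$ independent cycles. This subgraph consists of $b\leq 2t-2$ \emph{branch} nodes, of degree at least three, joined by $b+t-1$ \emph{chains} whose inner nodes have degree two. There are boundedly many patterns of branch nodes and chains. We bound the expected number of subgraphs of each pattern.

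A branch node that is a vertex can be chosen in $n$ ways. For a branch node that is an edge of degree $i$, we choose the $i$ points that give its links. There are at most $(n\log n)^i$ choices, each of weight $O(n^{1-i})$. So every branch node contributes a factor $n\log^{O(1)}n$.

These choices fix two end vertices for every chain. Each end is either a branch vertex or the vertex of one of the chosen points. Between its end vertices the chain passes through $\ell\geq 0$ designated edges. By \eqref{eq:kernel}, the chains with $\ell\geq 1$, summed over $\ell$, contribute a factor $n^{-1}\log^{O(1)}n$ each. If $\ell=0$, then at least one end comes from a chosen point, and this point must belong to the vertex at the other end. This saves a factor $n$ in the choice of the point, and different chains involve different points.

The expected number of subgraphs is therefore at most $n^{b}\,n^{-(b+t-1)}\log^{O(1)}n=n^{1-t}\log^{O(1)}n$. \qed

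\section{Proof of Lemma \ref{lem:coredensity}}\label{app:core}
We may assume $L\geq k$. A sequence of $\lfloor Ln\rfloor$ independent uniform elements of $[n]^r$ is simple with probability $\Omega(1)$. Conditioned on this, it gives the start of the hypergraph process. So we may work with such a sequence.

A nonempty $k$-core with $q$ vertices spans at least $kq/r$ edges. Write $z=q/n$, and suppose $er(L/k)z^{r-1}\leq 1$. The probability that some $q$-set spans this many of the first $Ln$ edges is at most
$$\Big[\frac ez\Big(\frac{erL}{k}z^{r-1}\Big)^{k/r}\Big]^q\leq\Big[\frac ez\Big(\frac{erL}{k}z^{r-1}\Big)^{2/r}\Big]^q .$$
The power of $z$ in the last bracket is $2(r-1)/r-1\geq 1/3$. So there is $\sigma>0$, depending only on $r$ and $L/k$, such that the sum over $1\leq q\leq\sigma n$ is $o(1)$. This proves the claim about the order of the core. Let $\sigma_0=\sigma_0(r)$ be the value of $\sigma$ for $L=k$. Choose $k_0\geq\max\{4,C\}$ so large that $e^2(C+1)/(\sigma_0\sqrt{k_0})\leq 1/2$.

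Suppose first that $m\geq n\max\{k,k_0\}$. The core is obtained by repeatedly deleting vertices of degree less than $k$, and this does not decrease the ratio of edges to vertices. So the core has average degree at least $r\max\{k,k_0\}\geq k+C$.

In the remaining case $k\geq k_0$ and $m\leq kn$, so w.h.p.\ every nonempty core has at least $\sigma_0n$ vertices. Fix $m$ and a set $S$ of size $q\geq\sigma_0n$. Condition on the number of edges inside $S$, and suppose that their average degree $x$ satisfies $k\leq x<k+C$. The $xq$ entries of these edges are independent and uniform in $S$. The probability of a given degree sequence $(d_v)_{v\in S}$ is
$$\frac{\prod_{v\in S}\Pr(\mathrm{Po}(x)=d_v)}{\Pr(\mathrm{Po}(xq)=xq)}=O(\sqrt n)\,k^{-q/2},$$
because every atom of $\mathrm{Po}(x)$ is at most $x^{-1/2}$. At most $\binom{(C+1)q}{q}\leq(e(C+1))^q$ of these degree sequences have minimum at least $k$. There are at most $(e/\sigma_0)^q$ sets $S$ of size $q$.

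Summing over $m$ and $q$, the probability that some such $S$ induces a hypergraph of minimum degree at least $k$ and average degree below $k+C$ is at most $n^{O(1)}2^{-\sigma_0n}=o(1)$. \qed

\begin{thebibliography}{99}
\bibitem{AG} M. Aizenman and G. Grimmett, Strict monotonicity for critical points in percolation and ferromagnetic models, \emph{J. Stat. Phys.} 63 (1991).
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021).
\bibitem{A} M. Anastos, On a $k$-matching algorithm and finding $k$-factors in random graphs with minimum degree $k+1$ in linear time, arXiv preprint (2021).
\bibitem{BG} V. Blinovsky and C. Greenhill, Asymptotic enumeration of sparse uniform hypergraphs with given degrees, \emph{European J. Combin.} 51 (2016).
\bibitem{BF} B. Bollob\'as and A. Frieze, On matchings and Hamiltonian cycles in random graphs, \emph{Ann. Discrete Math.} 28 (1985).
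\bibitem{CHKMM} Y. Chang, J. Han, Y. Kohayakawa, P. Morris and G. O. Mota, Factors in randomly perturbed hypergraphs, \emph{Random Structures Algorithms} 60 (2022).
\bibitem{CFMR} C. Cooper, A. Frieze, M. Molloy and B. Reed, Perfect matchings in random $r$-regular, $s$-uniform hypergraphs, \emph{Combin. Probab. Comput.} 5 (1996).
\bibitem{DK} P. Devlin and J. Kahn, Perfect fractional matchings in $k$-out hypergraphs, \emph{Electron. J. Combin.} 24 (2017), P3.60.
\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021).
\bibitem{FP} A. Frieze and B. Pittel, Perfect matchings in random graphs with prescribed minimal degree, in \emph{Mathematics and Computer Science III}, Birkh\"auser (2004).
\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley (2000).
\bibitem{JKV} A. Johansson, J. Kahn and V. Vu, Factors in random graphs, \emph{Random Structures Algorithms} 33 (2008).
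\bibitem{K1} J. Kahn, Asymptotics for Shamir's problem, \emph{Adv. Math.} 422 (2023).
\bibitem{K2} J. Kahn, Hitting times for Shamir's problem, \emph{Trans. Amer. Math. Soc.} 375 (2022); arXiv:2008.01605.
\bibitem{KS} R. Karp and M. Sipser, Maximum matchings in sparse random graphs, \emph{Proc. 22nd FOCS} (1981).
\bibitem{KW} D. Kleitman and K. Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982).
\bibitem{KKS} M. Krivelevich, M. Kwan and B. Sudakov, Cycles and matchings in randomly perturbed digraphs and hypergraphs, \emph{Combin. Probab. Comput.} 25 (2016).
\end{thebibliography}
\end{document}
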